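\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{utver}[theor]{\hspace{1cm}{\sc Proposition}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\newtheorem{conj}[theor]{\hspace{1cm}{\sc Conjecture}}
\newtheorem*{maintheor}{\hspace{1cm}{\sc Main theorem}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{rem}[theor]{\hspace{1cm}{\sc Remark}}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathbb A}
\newcommand{\Lef}{\mathbb L}
\newcommand{\M}{\mathsf M}
\newcommand{\T}{\mathcal T}
\newcommand{\Car}{\mathsf C}
\newcommand{\mot}{\mathrm{mot}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\lct}{lct}

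\title[High-order poles and the Cartier operator]{The monodromy conjecture for high-order poles, via the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Esterov's theorem: for a polynomial in $n$ variables, a pole of order at least $n-1$ of the local motivic zeta function is a root of the Bernstein--Sato polynomial, and its monodromy eigenvalue is carried by an explicit cycle near any contributing stratum. The original proof rests on the minimal model program. We replace this by a half-page descent with the Cartier operator, and obtain both the eigencycles and the roots from Cauchy's formula on a compact torus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A nonconstant polynomial $f\in\C[x_1,\ldots,x_n]$ with $f(0)=0$ determines two finite sets of negative rational numbers:

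-- the poles of its local motivic zeta function \cite{DL98}, which include those of the Hodge and topological \cite{DL92} zeta functions;

-- the roots of its local Bernstein--Sato polynomial $b_{f,0}$, whose exponentials are the monodromy eigenvalues of $f$ at points close to $0$.

\begin{conj}[Strong monodromy conjecture]
The first set is contained in the second.
\end{conj}

Known cases include the following.

\vspace{1ex}

i) Plane curves, by Loeser \cite{Lo88}; see also \cite{Bl}.

\vspace{1ex}

ii) Special polynomials, for instance nonresonant Newton-nondegenerate ones \cite{Lo90} and hyperplane arrangements \cite{DY}.

\vspace{1ex}

iii) Special poles of arbitrary polynomials: those of order $n$, by Nicaise and Xu \cite{NX}; the remarkable poles, by Budur, Shi and Zuo \cite{BSZ} (in the global setting); and those of order $n-1$, by Esterov \cite{Es}. All three proofs depend on the minimal model program (MMP).

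\vspace{1ex}

We reprove the last result in full, without the MMP.

\begin{theor}[Esterov]\label{th:short}
Poles of order at least $n-1$ of the local motivic, Hodge and topological zeta functions are roots of $b_{f,0}$. The corresponding monodromy eigenvalues are realized by explicit cycles near the strata of a resolution that produce the pole.
\end{theor}

\subsection{The idea of the proof}

Put $\omega=dx_1\wedge\cdots\wedge dx_n$. A pole $-q$ of order $n-1$ comes from a curve $C$ on a resolution, cut out by $n-1$ divisors along which $f^{-q}\omega$ has logarithmic poles. The residue of this form is a multivalued $1$-form $W$ on $C$, which behaves like $z^{\alpha_p-1}dz$ near each point $p\in C$. The main case is that of a compact curve $C$.

1. Suppose that $W$ has a nonzero period along a loop. The tube around the loop is a compact $n$-torus $\T$, and Cauchy's formula gives
$$
\int_\T f^{-q}\omega\ne0,\qquad \int_\T hf^{1-q}\omega=0\quad\text{for all holomorphic }h.
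$$
The first relation shows that a fiber $f=t$ cuts a nonzero eigencycle out of $\T$. The two together show that $b_{f,0}(-q)=0$: integrate the Bernstein identity over $\T$.

2. Suppose that $W=dG$, and that all $\alpha_p\le1$. For a suitable choice of $G$, the ratio $G/W$ is a holomorphic vector field on $C$, vanishing wherever $\alpha_p\ne1$. It has at most two zeros, and this forces the contribution of $C$ to the pole to vanish.

3. The main difficulty is the \emph{corner inequality} $\alpha_p\le1$. We reduce modulo a prime, and use the fact that the Cartier operator preserves polynomial forms. If $\alpha_p>1$, this operator allows us to divide a nonzero polynomial by the local coordinate $z$ any number of times without creating a pole, which is absurd.

\subsection{The role of earlier work, and of AI}

The route from the corner inequality through nonexactness to eigencycles is Esterov's, as are the statement of that inequality for arbitrary $n$ and the use of an equivariant antiderivative $G$. For $n=2$ the route and the inequality go back to Loeser \cite{Lo88}. Deducing Bernstein--Sato roots from periods by integration by parts is due to Malgrange \cite{Ma}; see \cite{Bl,BSZ} for recent variants. The rotation we use to compute monodromy is A'Campo's \cite{AC}. Step~2 is a version of the degree count of Deligne and Mostow \cite[Proposition~2.14]{DM}. The local property of the Cartier operator used in step~3 underlies the splitting criterion of Mehta and Ramanathan \cite{MR}, and bounding discrepancies by Frobenius maps is familiar from Hara and Watanabe \cite{HW}.

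The new ingredient is the descent in step~3. It replaces the run of the MMP, the theory of log canonical centers and the adjunction estimates of \cite[\S5]{Es}. In addition, the exact identity of step~1 replaces period asymptotics and Mellin transforms, and step~2 replaces the ramification analysis of the norm of $G$. The theorems of Rodrigues \cite{Ro} and Nicaise--Xu \cite{NX}, both used in \cite{Es}, are no longer needed.

We assume no result of \cite{Es}. Beyond the definitions, we quote only textbook facts: spreading out, the coordinate formula for the Cartier operator, and proper base change for nearby cycles. This text was written by an AI model and has not been refereed.

\subsection{Precise form of the results}

Fix a Zariski neighborhood $U$ of $0$ and a projective embedded resolution $\rho:X\to U$ of $f$. Thus $X$ is smooth, $\rho$ is an isomorphism over $\{f\ne0\}$, and the zero set $\bigcup_{i\in J}E_i$ of $F=f\circ\rho$ has simple normal crossings. As in \cite{Es}, take $\rho^{-1}(0)$ to be a union of some of the $E_i$. Define $N_i$ and $\nu_i$ by
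$$
\Div F=\sum N_iE_i,\qquad \Div\rho^*\omega=\sum(\nu_i-1)E_i .
$$

Let $q\in\Q_{>0}$. A \emph{$q$-component} is an $E_i$ with $\nu_i=qN_i$. A \emph{$q$-point} is a point lying on $n$ $q$-components. A \emph{$q$-curve} is an irreducible component $C$ of an intersection of $n$ minus one $q$-components. It is \emph{vertical} if $\rho(C)=\{0\}$, and \emph{horizontal} if $\rho(C)$ is a curve through $0$.

A \emph{puncture} of $C$ is a point $p$ where $C$ meets one more component $E_j$. Its \emph{defect} is $\alpha_p=\nu_j-qN_j$. Let $P$ be the set of punctures and $C^\circ=C\setminus P$. The curve is \emph{clean} if no defect is zero. The contribution of a clean vertical curve is
\begin{equation}\label{eq:B}
B_\mot(C)=[C^\circ]+\sum_{p\in P}\frac{\Lef-1}{\Lef^{\alpha_p}-1},\qquad \Lef=[\A^1].
\end{equation}
The ring containing it, and the Rodrigues--Veys order of a motivic pole, are recalled in Section~\ref{sec:poles}.

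Write $M_x$ for the Milnor fiber at $x\in f^{-1}(0)$ and $\M_x$ for the monodromy on its complex homology. Put
$$
\lambda=e^{-2\pi iq},\qquad H_j(M_x)_\lambda=\ker(\M_x-\lambda)\subset H_j(M_x;\C).
$$
We view Milnor fibers as subsets of $X$. A class is \emph{supported near} $Y\subset X$ if, given a neighborhood of $Y$, it is represented inside that neighborhood on every fiber $F=t$ with $t\neq0$ small enough. Malgrange eigencycles are defined in Section~\ref{sec:tubes}.

\begin{maintheor}[Detailed form of Theorem~\ref{th:short}]
Let $n\ge2$. Below, a pole means a pole of any one of the local naive motivic, Hodge and topological zeta functions of $f$ at $0$.
\begin{enumerate}
\item Let $C$ be a vertical $q$-curve which is not clean, or is clean with $B_\mot(C)\ne0$. Then $H_{n-1}(M_0)_\lambda$ contains a nonzero Malgrange eigencycle supported near $C$.
\item If $-q$ is a pole of order $n$, there is a $q$-point over $0$. For each $q$-point over $0$, the space $H_{n-1}(M_0)_\lambda$ contains a nonzero Malgrange eigencycle supported near it.
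\item If $-q$ is a pole of order exactly $n-1$, then there exists
\begin{enumerate}
\item a clean vertical $q$-curve with $B_\mot(C)\ne0$, to which (1) applies, or
\item a horizontal $q$-curve $C$. In this case, for all small $x\in\rho(C)\setminus\{0\}$ and all $p\in C$ over $x$, the space $H_{n-2}(M_x)_\lambda$ contains a nonzero class supported near $p$.
\end{enumerate}
\item If $-q$ is a pole of order $n-1$ or $n$, then $b_{f,0}(-q)=0$.
\end{enumerate}
\end{maintheor}

\subsection{The structure of the paper}
Section~\ref{sec:res} defines the residue, and Section~\ref{sec:tubes} turns its periods into eigencycles. Section~\ref{sec:exact} deduces assertion (1) from the corner inequality. That inequality is proved in Section~\ref{sec:corner}, which is independent of the other sections. Assertions (2) and (3) are proved in Section~\ref{sec:poles}, and (4) in Section~\ref{sec:bs}.

\section{Resolution strata and their residues}\label{sec:res}

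Let $d$ be the denominator of $q$. We omit $\rho^*$ from the notation for pullbacks. For $y=(y_1,\ldots,y_r)$ we write
$$
y^N=\prod_{i=1}^r y_i^{N_i},\qquad |N|=\sum_{i=1}^rN_i,\qquad
\frac{dy}{y}=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_r}{y_r}.
$$

Let $C\subset E_1\cap\cdots\cap E_{n-1}$ be a $q$-curve; it is smooth. At $p\in C$ choose centered coordinates $(y_1,\ldots,y_{n-1},z)$ with $E_i=\{y_i=0\}$. If $p$ is a puncture, let $z=0$ be the extra component and $(N_p,\nu_p)$ its numerical data. Otherwise put $(N_p,\nu_p)=(0,1)$ and $\alpha_p=1$. For some units $u,v$ we have
$$
F=u\,y^Nz^{N_p},\qquad \omega=v\,y^{qN}z^{\nu_p-1}\frac{dy}y\wedge dz,\qquad
F^{-q}\omega=vu^{-q}z^{\alpha_p-1}\frac{dy}y\wedge dz .
$$

The numbers $qN_i=\nu_i$, $i<n$, are integers. So at each point of $C^\circ$ the $d$ branches of $F^{-q}$ are meromorphic germs on $X$. These germs form an unramified, possibly disconnected, cover $\widetilde C^\circ\to C^\circ$. The group $\mu_d$ of $d$-th roots of unity acts on it by multiplying the branch, simply transitively on each fiber.

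\begin{defin}
The \emph{residue form} on $\widetilde C^\circ$ is the iterated Poincar\'e residue of $F^{-q}\omega$ along $E_1,\ldots,E_{n-1}$:
\begin{equation}\label{eq:W}
W=v(0,z)\,u(0,z)^{-q}\,z^{\alpha_p-1}dz .
\end{equation}
\end{defin}

This form is holomorphic and nowhere zero on $\widetilde C^\circ$, and $\zeta^*W=\zeta W$ for $\zeta\in\mu_d$. Hence $W^{\otimes d}$ is a meromorphic $d$-differential on $C$, of order $d(\alpha_p-1)$ at $p$. If $C$ is vertical, it is compact, and taking degrees gives
\begin{equation}\label{eq:degree}
\sum_{p\in C}(1-\alpha_p)=2-2g(C).
\end{equation}

At a $q$-point we have in the same way $F^{-q}\omega=vu^{-q}\,dy/y$, now with $y=(y_1,\ldots,y_n)$. We fix a branch, and define the residue to be the number $W=v(0)u(0)^{-q}\ne0$.

\section{Leray tori and Malgrange eigencycles}\label{sec:tubes}

In this section the condition on $\rho^{-1}(0)$ plays no role, and the statements about $q$-points hold for $n=1$ too.

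\subsection{Leray tori}
We treat two kinds of \emph{base cycles} $\gamma$ at once:

-- a smooth loop $\gamma:S\to\widetilde C^\circ$ over a $q$-curve, where $S$ is a circle with parameter $\theta$; we then put $r=n-1$;

-- a $q$-point $p$; then $S$ is a point, $r=n$, the symbol $d\theta$ is to be omitted, and $\int_\gamma hW$ means $h(p)W$.

Let $\bar\gamma:S\to X$ be the underlying map and $|\gamma|$ its image. For each $q$-curve, fix rational functions $y_1,\ldots,y_{n-1},z$ on $X$ that form local coordinates with $E_i=\{y_i=0\}$ at one point of $C^\circ$. They do so at all but finitely many points of $C^\circ$. We always take loops avoiding the exceptions. This is achieved by a small perturbation, which does not change periods.

\begin{lemma}\label{lem:chart}
There are a disc $D\ni0$ and a smooth map $\Phi:D^r\times S\to X$, holomorphic in $y\in D^r$, such that $\Phi(0,\theta)=\bar\gamma(\theta)$ and
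$$
\Phi^*F=\varepsilon(\theta)\,y^N,\qquad
\Phi^*F^{-q}=\delta(\theta)\,y^{-qN},\qquad
\Phi^*(F^{-q}\omega)=A(y,\theta)\,\frac{dy}y\wedge d\theta .
$$
Here $F^{-q}$ is the branch selected by $\gamma$, the functions $\varepsilon,\delta,A$ are smooth, $|\varepsilon|=|\delta|=1$, the function $A$ is holomorphic in $y$, and $A(0,\theta)\,d\theta=\gamma^*W$.
\end{lemma}

\begin{proof}
First let $\Phi(y,\theta)$ be the point with coordinates $\bigl(y,z(\bar\gamma(\theta))\bigr)$ in the chart around $\bar\gamma(\theta)$; at a $q$-point there is no $z$. By compactness of $S$ this is defined for all small $y$. The assertions about $A$ hold by the definition of $W$, and $\Phi^*F=u(y,\theta)y^N$ with $u$ nowhere zero.

Now put $\varepsilon=u(0,\theta)/|u(0,\theta)|$, and replace the coordinate $y_1$ by $y_1(u/\varepsilon)^{1/N_1}$, taking the root that is positive at $y=0$. After shrinking $D$ we get the first formula, and the second follows from it. Multiplying $y_1$ by a unit does not change $A(0,\theta)$.
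\end{proof}

\begin{defin}
For small $t>0$, the \emph{Leray torus} of $\gamma$ is the compact $n$-torus
$$
\T_t=\{|y_1|=\cdots=|y_r|=t^{1/|N|}\}\times S,
$$
which $\Phi$ maps into $\{|F|=t\}$.
\end{defin}

Its image tends to $|\gamma|$ as $t\to0$. Let $h$ be holomorphic near $|\gamma|$, and let $t$ be small. Cauchy's formula in the variables $y$ gives
\begin{equation}\label{eq:cauchy}
\int_{\T_t}hF^{-q}\omega=(2\pi i)^r\int_\gamma hW .
\end{equation}

\subsection{Malgrange eigencycles}
The rotation $R_\varphi(y,\theta)=(e^{i\varphi/|N|}y,\theta)$ of $\T_t$ multiplies $F$ by $e^{i\varphi}$ and $F^q$ by $e^{iq\varphi}$. Therefore $K_t=\T_t\cap\{F=t\}$ is a closed $(n-1)$-manifold, and the manifolds $R_\varphi K_t$, $0\le\varphi<2\pi$, sweep out $\T_t$ exactly once. Orient them as fibers of $\arg F$; the rotations respect these orientations. On each connected component $K$ of $K_t$, the function $F^q/t^q$ is a constant root of unity $\chi(K)$.

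\begin{defin}
The \emph{Malgrange eigencycle} of $\gamma$ is
$$
\sigma_t=\sum_K\chi(K)\,\Phi_*[K].
$$
\end{defin}

Over each $\theta$ it is the character-weighted sum of the $\gcd(N_1,\ldots,N_r)$ compact tori of a monomial Milnor fiber. Up to a nonzero factor, this is the cycle used for the eigenvalue $\lambda$ in \cite[\S3]{Es}.

\begin{utver}\label{prop:cycle}
If $|\gamma|\subset\rho^{-1}(x)$ and $\int_\gamma W\ne0$, then $\sigma_t$ represents a nonzero element of $H_{n-1}(M_x)_\lambda$, supported near $|\gamma|$. In particular, this holds for every $q$-point over $x$.
\end{utver}

\begin{proof}
For small $t$ the torus lies over a Milnor ball at $x$. The rotated cycles $R_\varphi\sigma_t$ form a continuous family in the Milnor fibers $F=te^{i\varphi}$, so their classes correspond under parallel transport. This proves the assertion on supports. Since $\chi(R_{2\pi}K)=e^{2\pi iq}\chi(K)$, it also gives
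$$
\M_x[\sigma_t]=[R_{2\pi}\sigma_t]=\lambda[\sigma_t].
$$

Let $\bar\sigma_t$ be the cycle with conjugate coefficients, and let $\omega/dF$ be the Gelfand--Leray form, which is closed on each fiber. By Fubini's theorem,
$$
\int_{\T_t}F^{-q}\omega
=i\,t^{1-q}\int_0^{2\pi}e^{i(1-q)\varphi}\Bigl(\int_{R_\varphi\bar\sigma_t}\frac{\omega}{dF}\Bigr)d\varphi .
$$
If $\sigma_t$ were a boundary in its Milnor fiber, so would be $\bar\sigma_t$ and every $R_\varphi\bar\sigma_t$. The right side would then vanish, contradicting \eqref{eq:cauchy} with $h=1$.
\end{proof}

\subsection{Horizontal curves}

\begin{utver}\label{prop:horizontal}
Let $C$ be a horizontal $q$-curve. For all but finitely many $x\in\rho(C)$, and every $p\in C$ over $x$, the space $H_{n-2}(M_x)_\lambda$ contains a nonzero class supported near $p$.
\end{utver}

\begin{proof}
We may assume that the coordinate $x_n$ is not constant on $\rho(C)$. After excluding finitely many $x$, the number $c=x_n(x)$ is a regular value of $z=x_n\circ\rho$ on $X$ and on every intersection of the $E_i$. Put $H=U\cap\{x_n=c\}$ and $X'=\rho^{-1}(H)$.

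Near each point of $X'\cap F^{-1}(0)$ we can complete $z-c$ to a coordinate system in which $F$ is a monomial in the other coordinates. So $X'\to H$ is an embedded resolution of $f|_H$. Since $\omega=(dx_1\wedge\cdots\wedge dx_{n-1})\wedge dz$, the divisors $E_i\cap X'$ have the same data $(N_i,\nu_i)$ as the $E_i$. Hence $p$ is a $q$-point of $X'$. Proposition~\ref{prop:cycle}, in dimension $n-1$, gives a nonzero $\lambda$-eigenclass supported near $p$ in $H_{n-2}$ of the Milnor fiber $M'_x$ of $f|_H$.

The inclusion $M'_x\subset M_x$ commutes with monodromy, so it remains to see that it induces an isomorphism on cohomology. The stalks of the nearby cycle complex $\psi$ compute the cohomology of Milnor fibers, and $\psi$ commutes with proper direct images \cite[\S4.2]{Di}. Thus $H^*(M_x)\to H^*(M'_x)$ is obtained by taking hypercohomology on $\rho^{-1}(x)\subset X'$ of the restriction morphism
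$$
(\psi_F\C)|_{X'\cap F^{-1}(0)}\longrightarrow\psi_{F|_{X'}}\C .
$$
This morphism is an isomorphism on stalks, because in the coordinates above $F$ does not depend on $z$.
\end{proof}

\section{Nonexactness of residues on vertical curves}\label{sec:exact}

\begin{lemma}\label{lem:exact}
Let $C$ be a vertical $q$-curve with $\alpha_p\le1$ for all $p$. If all periods of $W$ on $\widetilde C^\circ$ vanish, then $C$ is clean and $B_\mot(C)=0$.
\end{lemma}

\begin{proof}
Write $W=dG$ with $G$ holomorphic on $\widetilde C^\circ$. Replacing $G$ by $\frac1d\sum_{\zeta\in\mu_d}\zeta^{-1}\zeta^*G$, we get $\zeta^*G=\zeta G$. Then $\xi=G/W$ descends to a holomorphic vector field on $C^\circ$, which is not identically zero.

Over a small punctured disc around $p\in P$, each component of the cover has the form $z=w^m$. There $W$ is a unit times $w^{m\alpha_p-1}dw$, by \eqref{eq:W}. An exact form has no simple pole, so $\alpha_p\ne0$, and $C$ is clean. Integrating, we find
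$$
G=c+z^{\alpha_p}\cdot(\text{a unit in }w),\qquad c\in\C .
$$
If $\alpha_p<0$, we absorb $c$ into the second term. If $0<\alpha_p<1$, a turn around $p$ multiplies $W$, and hence $G=\xi W$, by $e^{2\pi i\alpha_p}\ne1$; so $c=0$. In both cases $\xi$ extends to $p$ with a zero. If $\alpha_p=1$, then $\xi$ is bounded near $p$ and extends too.

Thus $\xi$ is holomorphic on $C$ and vanishes wherever $\alpha_p<1$. There is at least one such point: otherwise $G^d$ would be a bounded holomorphic function on $C^\circ$, hence constant, although $dG\ne0$. So \eqref{eq:degree} gives $C\simeq\mathbb P^1$, and $\xi$ has at most two zeros.

Choose two distinct points of $C$ outside which $\alpha_p=1$. By \eqref{eq:degree}, the values of $\alpha_p$ at these points are $a$ and $-a$ for some $a\ne0$. A point with $\alpha_p=1$ contributes $1$ to \eqref{eq:B} whether or not it is counted as a puncture. Therefore
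\[
B_\mot(C)=(\Lef-1)\Bigl(1+\frac1{\Lef^a-1}+\frac1{\Lef^{-a}-1}\Bigr)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of assertion (1)]
Theorem~\ref{th:corner} below gives $\alpha_p\le1$ at all punctures. By Lemma~\ref{lem:exact}, some loop $\gamma$ in $\widetilde C^\circ$ has $\int_\gamma W\ne0$. Apply Proposition~\ref{prop:cycle}.
\end{proof}

\section{The corner inequality by descent}\label{sec:corner}

\begin{theor}\label{th:corner}
Let $p\in E_1\cap\cdots\cap E_n$, where $\nu_i=qN_i$ for $i<n$. Then $a:=\nu_n-qN_n\le1$.
\end{theor}

\subsection{The Cartier operator}
Let $k$ be an algebraically closed field of characteristic $\ell>0$. The Cartier operator $\Car$ is a canonical additive map from the space of rational $n$-forms of the field $k(x_1,\ldots,x_n)$ to itself, satisfying $\Car(g^\ell\eta)=g\,\Car(\eta)$. We use its standard description in coordinates (\cite{Ca}; see \cite[\S1.3, especially Lemma~1.3.6]{BK}). Let $y_1,\ldots,y_n$ be local coordinates centered at a closed point $p$ of any smooth variety with this function field. Then $\Car$ preserves the forms regular at $p$, and acts on their Taylor expansions by
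\begin{equation}\label{eq:cartier}
\Car\Bigl(\sum_{m\in\Z_{>0}^n}c_m\,y^m\,\frac{dy}y\Bigr)=\sum_{m\in\Z_{>0}^n}c_{\ell m}^{1/\ell}\,y^m\,\frac{dy}y .
\end{equation}

For nonzero rational functions or $n$-forms, let $\sim$ denote equality up to a unit of the local ring at $p$. For $Q=\ell^e$, we need two consequences of \eqref{eq:cartier}.
\begin{itemize}
\item[(C1)] The iterate $\Car^e$ maps $k[x_1,\ldots,x_n]\,\omega$ into itself.
\item[(C2)] If $g$ is a nonzero rational function and $\eta\sim g^Q\,dy/y$, then $\Car^e\eta\sim g\,dy/y$.
\end{itemize}
For (C1), apply \eqref{eq:cartier} to the coordinates $x_i$ at the origin of $\A^n_k$. For (C2), pull out a $Q$-th power to reduce to $g=y_1\cdots y_n$. Then \eqref{eq:cartier} shows that $\Car^e\eta$ is regular and does not vanish at $p$, as required.

\subsection{Proof of the corner inequality}

\emph{Reduction modulo a prime.} On a small affine neighborhood $V$ of $p$, choose regular functions $y_1,\ldots,y_n$ that are local coordinates centered at $p$, and units $u,v$, such that
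\begin{equation}\label{eq:monomial}
f=u\,y^N,\qquad \omega=v\,y^\nu\,\frac{dy}y .
\end{equation}
Consider the smooth variety $V$, its point $p$, the birational morphism $V\to\A^n$, and the functions $f,y_i,u^{\pm1},v^{\pm1}$. They are all defined over a finitely generated subring $R\subset\C$ containing $1/d$. After inverting one more nonzero element of $R$, their listed properties hold on every geometric fiber over $\operatorname{Spec}R$; this is the usual spreading out \cite[\S\S8, 9, 17]{EGA}.

Pass to a geometric fiber over a maximal ideal. We now have an algebraically closed field $k$ of positive characteristic $\ell\nmid d$, a polynomial $f\in k[x_1,\ldots,x_n]$, and a birational morphism $V\to\A^n_k$ from a smooth variety. The relations \eqref{eq:monomial} hold, with the same exponents, in local coordinates centered at $p\in V$.

\smallskip
\emph{The descent.} Suppose that $a>1$. Put $z=y_n$ and fix an integer $L\ge a$. Choose $Q=\ell^e\equiv1\pmod d$ so large that the integer
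$$
j=(Q-1)a-Q
$$
is nonnegative. This is the only use of the assumption $a>1$. Clearly $j\le QL$. Since $qN=\nu-(0,\ldots,0,a)$, the relations \eqref{eq:monomial} give
\begin{equation}\label{eq:power}
z^jf^{q(Q-1)}\omega\sim\Bigl(\frac{y^\nu}{z}\Bigr)^{Q}\,\frac{dy}y .
\end{equation}

Call a nonzero rational function $g$ \emph{good} if $g\sim h$ for some polynomial $h\in k[x_1,\ldots,x_n]$. Good functions are regular at $p$, and products of good functions are good. We claim:
\begin{equation}\label{eq:claim}
\text{if $g,\ gz,\ \ldots,\ gz^L$ are good, then so is $g/z$.}
\end{equation}
Indeed, $j$ is a sum of $Q$ integers between $0$ and $L$. So $g^Qz^j$ is a product of good functions, and $g^Qz^j\sim h$ for a polynomial $h$. The form $\eta=hf^{q(Q-1)}\omega$ is polynomial, because $q(Q-1)$ is a positive integer. By \eqref{eq:power}, $\eta\sim(gy^\nu/z)^Q\,dy/y$. Hence (C2) yields
$$
\Car^e\eta\sim\frac gz\,y^\nu\,\frac{dy}y\sim\frac gz\,\omega .
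$$
By (C1), the left side is a polynomial multiple of $\omega$. This proves \eqref{eq:claim}.

By birationality, $z=g_1/g_0$ for nonzero polynomials $g_0,g_1$. For $g=g_0^L$, all of $g,gz,\ldots,gz^L$ are polynomials. Applying \eqref{eq:claim} successively to $g,\ g/z,\ g/z^2,\ldots$, we find that $g/z^m$ is good, and so regular at $p$, for every $m$. This is impossible, since $g\ne0$ and $z(p)=0$. \qed

\begin{rem}
Property (C2) also explains the equality $q=\lct_0(f)$ of \cite{NX} for a $q$-point over $0$, although we do not need it. At such a point $f^{q(Q-1)}\omega\sim y^{Q\nu}dy/y$, so $\Car^e(f^{q(Q-1)}\omega)=h\omega$ with $h(0)\ne0$. Thus the pair $(\A^n,q\Div f)$ is $F$-pure at $0$ in all our reductions, and hence log canonical at $0$ by \cite{HW}. This gives $q\le\lct_0(f)$. The opposite inequality holds by the definition of the threshold.
\end{rem}

\section{High-order poles and contributing strata}\label{sec:poles}

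\subsection{Zeta functions and orders of poles}
Let $\mathcal A$ be the ring obtained from the Grothendieck ring of complex varieties by adjoining compatible rational powers of $\Lef$, and inverting the nonzero integers and the elements $1-\Lef^a$ with $a\in\Q\setminus\{0\}$. Let $E_I^\circ$ be the set of points lying on exactly the components $E_i$, $i\in I$. The local naive motivic zeta function is given by the formula \cite{DL98}
\begin{equation}\label{eq:zeta}
Z(T)=\sum_{\varnothing\ne I\subset J}[E_I^\circ\cap\rho^{-1}(0)]\prod_{i\in I}\phi_i,\qquad
\phi_i=\frac{(\Lef-1)\Lef^{-\nu_i}T^{N_i}}{1-\Lef^{-\nu_i}T^{N_i}} .
\end{equation}

Write $Z$ as a fraction over $\mathcal A[T]$ whose denominator is a product of factors $1-\Lef^{-a}T^b$. The Rodrigues--Veys order of the pole $-q$ is the multiplicity of $T-\Lef^q$ in the denominator minus its multiplicity in the numerator \cite[\S4]{RV}. Substitute $T=\Lef^q(1-\tau)$. Each factor of the denominator becomes a unit of $\mathcal A[[\tau]]$, or $\tau$ times a unit. So this order is simply the order of the pole of $Z$ as a Laurent series in $\tau$. With $\alpha_i=\nu_i-qN_i$, we have
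\begin{equation}\label{eq:phi}
\phi_i=\frac{\Lef-1}{N_i\tau}+O(1)\quad\text{if }\alpha_i=0,\qquad
\phi_i=\frac{\Lef-1}{\Lef^{\alpha_i}-1}+O(\tau)\quad\text{if }\alpha_i\ne0 .
\end{equation}

The Hodge zeta function is the image of $Z$ under the Hodge--Deligne homomorphism $\mathcal A\to\bigcup_m\Q(\mathsf u^{1/m},\mathsf v^{1/m})$, which sends $\Lef^a$ to $(\mathsf{uv})^a$. The topological zeta function is obtained from \eqref{eq:zeta} by replacing classes with Euler characteristics, and $\phi_i$ with $1/(\alpha_i+N_i\tau)$, where now $\tau=s+q$. In both cases the order of the pole $-q$ is again the order of the pole in $\tau$.

\subsection{The two leading coefficients}

\begin{proof}[Proof of assertions (2) and (3)]
By \eqref{eq:phi}, the order of the pole is at most $n$, and the coefficient of $\tau^{-n}$ in $Z$ is $(\Lef-1)^n\kappa$, where
$$
\kappa=\sum_{\text{$q$-points $p$ over $0$}}\ \prod_{E_i\ni p}\frac1{N_i}.
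$$
For the other two zeta functions this coefficient is $(\mathsf{uv}-1)^n\kappa$ and $\kappa$. So in all three cases the order is $n$ exactly when there is a $q$-point over $0$. Together with Proposition~\ref{prop:cycle}, this proves (2).

Let the order be $n-1$. Then there is no $q$-point over $0$, so the vertical $q$-curves are clean and pairwise disjoint. If there is a horizontal $q$-curve, Proposition~\ref{prop:horizontal} gives (b). Otherwise the points of $\rho^{-1}(0)$ lying on $n-1$ of the $q$-components are exactly the points of the vertical $q$-curves. By \eqref{eq:zeta} and \eqref{eq:phi}, the coefficient of $\tau^{-(n-1)}$ in $Z$ is then
$$
(\Lef-1)^{n-1}\sum_{C\text{ vertical}}\frac{B_\mot(C)}{\prod_{E_i\supset C}N_i}.
$$
If this element or its Hodge image is nonzero, then some $B_\mot(C)\ne0$.

In the topological case the coefficient is the same sum without the factor $(\Lef-1)^{n-1}$, and with $2-2g(C)-|P|+\sum_{p\in P}1/\alpha_p$ in place of $B_\mot(C)$. This number is the limit of the Hodge image of $B_\mot(C)$ as $\mathsf u=\mathsf v\to1$. So again some $B_\mot(C)\ne0$, which is (a).
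\end{proof}

\section{From Leray tori to Bernstein--Sato roots}\label{sec:bs}

By the definition of $b_{f,0}$, there is an identity
\begin{equation}\label{eq:bs}
b_{f,0}(s)f^s=\mathcal P(s)f^{s+1},
\end{equation}
where $\mathcal P(s)$ is a differential operator, polynomial in $s$, with coefficients holomorphic on an open neighborhood $\Omega\subset U$ of $0$.

\begin{utver}\label{prop:root}
Let $\gamma$ be a base cycle with $\rho(|\gamma|)\subset\Omega$. Suppose that $\int_\gamma hW\ne0$ for some function $h$ holomorphic on a neighborhood of $\rho(|\gamma|)$ in $\Omega$. Then $b_{f,0}(-q)=0$.
\end{utver}

\begin{proof}
Write $\mathcal P(-q)=\sum_\beta a_\beta\partial^\beta$, and put $h^*=\sum_\beta(-\partial)^\beta(a_\beta h)$. Let $\Omega'$ be the domain of $h$. For small $t$, the torus $\T_t$ with its branch of $f^{-q}$ maps to the unramified $d$-fold cover of $\Omega'\setminus f^{-1}(0)$ on which $f^{-q}$ is single-valued. On this cover \eqref{eq:bs} holds with $s=-q$, and $(\partial g/\partial x_i)\,\omega$ is exact for every holomorphic $g$. Since $\T_t$ has no boundary, we may integrate by parts:
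$$
b_{f,0}(-q)\int_{\T_t}hf^{-q}\omega
=\int_{\T_t}h\,\bigl(\mathcal P(-q)f^{1-q}\bigr)\,\omega
=\int_{\T_t}(fh^*)\,f^{-q}\omega .
$$
By \eqref{eq:cauchy}, the first integral is nonzero. By the same formula the last one is zero, because $fh^*$ vanishes on $\rho(|\gamma|)$.
\end{proof}

\begin{proof}[Proof of assertion (4)]
By (2) and (3), one of the following three cases occurs. In each we give $\gamma$ and $h$ to which Proposition~\ref{prop:root} applies.

If there is a $q$-point over $0$, let $\gamma$ be this point and $h=1$.

If there is a clean vertical $q$-curve with $B_\mot(C)\ne0$, let $\gamma$ be the loop found in the proof of (1), and $h=1$.

If there is a horizontal $q$-curve $C$, we may assume that $x_n$ is not constant on it. The open set $C^\circ\cap\rho^{-1}(\Omega)$ is nonempty, so it contains a point $p$ at which $x_n-c$ is a local coordinate on $C$, where $c=x_n(\rho(p))$. Let $\gamma$ be a small circle around a lift of $p$ to $\widetilde C^\circ$, and let $h=1/(x_n-c)$. Since $W$ does not vanish at this lift, $hW$ has a simple pole there, and $\int_\gamma hW\ne0$.
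\end{proof}

\end{document}
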